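\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Var}{\mathbf{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\RV}{\mathbf{RandVert}}
\newcommand{\RE}{\mathbf{RandEdge}}
\newcommand{\RN}{\mathbf{RandNbr}}
\newcommand{\DEG}{\mathbf{Degree}}
\newcommand{\PAIR}{\mathbf{Pair}}
\newcommand{\ADD}{\mathbf{Additive}}
\newcommand{\FN}{\mathbf{FullNbrHood}}
\newcommand{\Qb}{Q_{\mathrm{base}}}
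\newcommand{\Qs}{Q_{\mathrm{std}}}
\newcommand{\Qa}{Q_{\mathrm{adv}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\title{Optimal Estimation of the Average Degree\\ with Random Edges and Structural Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, up to constant factors, the number of queries needed to $(1\pm\eps)$-approximate the average degree of an $n$-vertex graph when random edges can be sampled. For graphs without isolated vertices, Beretta, Chakrabarty, and Seshadhri [SODA 2026] gave algorithms of cost $\Ot(n^{1/4}/\eps^2)$ with pair queries and $\Ot(n^{1/5}/\eps^2)$ with additive or full neighborhood queries. They asked for the correct dependence on $\eps$ and $\log n$.
\smallskip

\noindent
We show that the two complexities are
\[
\Theta\big(\min\{n^{1/4}/\eps^{2},\ n^{1/3}/\eps^{4/3},\ n\}\big)
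\qquad\text{and}\qquad
\Theta\big(\min\{n^{1/5}/\eps^{8/5},\ n\}\big).
\]
These are the worst cases of bounds that are tight simultaneously in the number of vertices, the average degree, the arboricity, and $\eps$. Our algorithms are given only $n$ and $\eps$.
\smallskip

\noindent
We also obtain tight bounds without structural queries, and for graphs with isolated vertices. When $n$ is unknown and $\eps\ge n^{-1/2}$, we show that structural queries do not improve even the dependence on $\eps$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\geq 1$ edges. Approximating its average degree $d:=2m/n$ from a few queries is one of the oldest problems in sublinear graph algorithms. Feige~\cite{Fei06} obtained a factor $2+\eps$ from the degrees of random vertices. Goldreich and Ron~\cite{GR08} reached a factor $1+\eps$ using neighbor queries, and Eden, Ron, and Seshadhri~\cite{ERS19} reduced the cost to about $\eps^{-2}\sqrt{n/d}$.

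Random edges make the problem easier, since a random endpoint of a random edge is a vertex sampled in proportion to its degree. Improving on Motwani, Panigrahy, and Xu~\cite{MPX07}, Beretta and T\v{e}tek~\cite{BT24} (henceforth BT) used such samples to get an algorithm with $O(n^{1/3}/\eps^{4/3})$ queries. It treats the degrees as an arbitrary array. Beretta, Chakrabarty, and Seshadhri~\cite{BCS26} (henceforth BCS) found that the adjacencies among the sampled vertices help further. If $G$ has no isolated vertices, then $\Ot(\eps^{-2}\min\{d,(n/d)^{1/3}\})$ queries suffice with pair queries, and $\Ot(\eps^{-2}\min\{d,(n/d)^{1/4}\})$ suffice if one can count the edges inside a set. Their lower bounds match up to $\mathrm{poly}(\eps^{-1}\log n)$ factors, and they posed the problem of closing this gap.
\begin{center}
\emph{What is the cost of estimating the average degree with random edges, up to a constant factor?}
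\end{center}
We answer this question in all three access models of BCS. The logarithms can be removed. With pair queries the factor $\eps^{-2}$ is necessary, up to the point where the algorithm of BT becomes faster. With the stronger queries it is not necessary, and the worst-case complexity is $\Theta(n^{1/5}/\eps^{8/5})$.

\subsection{Model and formal statements of our results}

We use the models of BCS.
\begin{itemize}[noitemsep]
\item \emph{Base model.} $\RV()$ gives a uniform vertex, $\RN(x)$ a uniform neighbor of $x$, and $\DEG(x)$ the degree of $x$.
\item \emph{Standard model.} The base queries and $\PAIR(x,y)$, which tells whether $xy\in E$.
\item \emph{Advanced model.} The base queries and $\ADD(S)$, which gives the number of edges inside $S$ and counts as $|S|$ queries. Our lower bounds for this model also allow the stronger unit-cost query $\FN(x)$, which lists all neighbors of $x$.
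\item \emph{Random edges.} In every model, $\RE()$ gives a uniform edge.
\end{itemize}
When $n$ is known we take $V=[n]$. BCS do not give the algorithm the vertex names, so this convention only strengthens our lower bounds. Our upper bounds need the names only to read all $n$ degrees, which matters only when the bound is $\Theta(n)$.

\medskip\noindent
{\bf Results when $n$ is known.}
Let $\alpha$ be the arboricity of $G$. Define
\begin{gather}
\Qb:=\min\Big\{\frac{d}{\eps^2},\ \frac{\alpha}{\eps^2 d},\ \frac{n^{1/3}}{\eps^{4/3}},\ n\Big\},\label{eq:qb}\\
\Qs:=\min\Big\{\Qb,\ \frac{(n/d)^{1/3}}{\eps^2}\Big\},\qquad
\Qa:=\min\Big\{\Qb,\ \frac{(n/d)^{1/4}}{\eps^{3/2}},\ \frac{(n/d)^{1/2}}{\eps}\Big\}.\notag
\end{gather}
A triple $(n,m,\alpha)$ of positive integers is \emph{admissible} if $m\le\binom n2$ and $m/n\le\alpha\le2\sqrt m$. The parameters of every graph are admissible. Below, $C$ and $\eps_0>0$ are absolute constants.

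\begin{theorem}\label{thm:main}
Consider the base, standard, or advanced model with $\RE$ queries and $n$ known, on graphs without isolated vertices. Let $Q$ be $\Qb$, $\Qs$, or $\Qa$, respectively.
\begin{enumerate}[label=(\alph*),noitemsep]
\item There is an algorithm that, given $n$ and $\eps\in(0,1)$, with probability at least $0.9$ makes $O(Q)$ queries and outputs a $(1\pm\eps)$-approximation to $d$.
\item Let $\eps\le\eps_0$, and let $(n,m,\alpha)$ be admissible with $n\ge C$ and $m\ge n/2$. Suppose an algorithm outputs a $(1\pm\eps)$-approximation with probability at least $2/3$ on all such $n$-vertex graphs that have between $m/C$ and $Cm$ edges and arboricity at most $C\alpha$. Then it makes $\Omega(Q)$ queries.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:worst}
For $n^{-1/2}\le\eps\le\eps_0$, the worst-case complexities over $n$-vertex graphs without isolated vertices are those in Table~\ref{tab:worst}. For smaller $\eps$ they are all $\Theta(n)$.
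\end{corollary}

\noindent
The corollary follows by maximizing $Q$. Take $\alpha=\lceil\sqrt m\rceil$, and take $d$ of order $(n\eps^2)^{1/3}$, $n^{1/4}$, and $(n\eps^2)^{1/5}$ in the three models. In particular, pair queries improve the worst case exactly when $\eps\gg n^{-1/8}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Model & Earlier upper bound & Earlier lower bound & This paper\\ \hline\hline
Base & $O(n^{1/3}/\eps^{4/3})$ \cite{BT24} & $\Omega(n^{1/3})$ \cite{BCS26} & $\Theta(n^{1/3}/\eps^{4/3})$\\ \hline
Standard & $\Ot(n^{1/4}/\eps^{2})$ \cite{BCS26} & $\Omega(n^{1/4})$ \cite{BCS26} & $\Theta(\min\{n^{1/4}/\eps^{2},\,n^{1/3}/\eps^{4/3}\})$\\ \hline
Advanced & $\Ot(n^{1/5}/\eps^{2})$ \cite{BCS26} & $\Omega(n^{1/5})$ \cite{BCS26} & $\Theta(n^{1/5}/\eps^{8/5})$\\ \hline
\end{tabular}
\caption{\small\em Worst-case complexity with random edges, known $n$, and no isolated vertices. Each upper bound also applies to the rows below it.}
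\label{tab:worst}
\end{table}

\noindent
{\bf Isolated vertices.}
Only the term $d/\eps^2$ depends on the absence of isolated vertices. In general it is replaced by the cost of counting edges through repeated samples, which is
\[
U(m,\eps):=\begin{cases}\sqrt m/\eps&\text{if }\eps\ge m^{-1/2},\\ m\log_2\big(2\min\{m,\ 1/(\eps^2m)\}\big)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:isolated}
If $d/\eps^2$ is replaced by $U(m,\eps)$ in \eqref{eq:qb}, then both parts of Theorem~\ref{thm:main} hold for arbitrary graphs, without the condition $m\ge n/2$.
\end{theorem}

\noindent
Taking $m\approx(n/\eps)^{2/3}$ and $\alpha=1$ shows that the worst case over all graphs is $\Theta(\min\{n^{1/3}/\eps^{4/3},n\})$ in each of the three models.

\medskip\noindent
{\bf Results for unknown $n$.}
Here vertex names carry no information, and an algorithm can query only vertices it has seen. BCS asked whether the dependence on $\eps$ separates the models in this setting. It does not.

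\begin{theorem}\label{thm:unknown}
Consider graphs without isolated vertices, with $\RE$ queries and $n$ unknown. Let $n^{-1/2}\le\eps\le\eps_0$ and $Q:=\min\{d/\eps^2,\ \alpha/(\eps^2d),\ \sqrt n/\eps\}$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item In the base model, $O(Q)$ queries suffice, with probability at least $0.9$.
\item Even with $\FN$, $\Omega(Q)$ queries are necessary. This is meant as in Theorem~\ref{thm:main}(b), for graphs with between $n/C$ and $Cn$ vertices.
\end{enumerate}
\end{theorem}

\subsection{Main ideas}

\noindent{\bf Upper bounds.}
From $O(1)$ random edges we choose a threshold $\tau$ with two properties. The vertices of degree at most $\tau$ carry a constant fraction of the total degree, and those of degree at least $\tau$ induce half of the edges. The first property gives an algorithm of cost $\tau/(\eps^2d)$. The second gives an algorithm of cost $m/(\eps^2\tau^2)$, which tests weighted random pairs for adjacency. The better of the two has cost $O((n/d)^{1/3}/\eps^2)$. Degrees are never binned, so no logarithm appears.

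With additive queries we start from an identity used by BCS. Write $e(A,B)$ for the number of edges from $A$ to $B$. For random subsets $S\subseteq A$ and $T\subseteq B$ we expect
\[
e(A,B)\approx \frac{e(S,B)\,e(A,T)}{e(S,T)}.
\]
BCS estimate the corresponding three quantities separately, each to accuracy $\eps$. We evaluate them on the \emph{same} $S$ and $T$. The first-order fluctuations then cancel, so we can tolerate fluctuations as large as $\sqrt\eps$. With this slack, two degree classes and one pair of samples are enough.

\medskip\noindent{\bf Lower bounds.}
The hard instances of BCS are unions of cliques. These do not work against pair queries when $\eps$ is small, since with few cliques an algorithm can find a representative of each. We compare random regular bipartite graphs with $h$ and $(1+\eps)h$ nodes per side. In the relevant range the algorithm may see many repeated vertices and many positive answers, so we must bound the information that each one carries. The key lemma says that conditional edge probabilities in the two graphs agree up to a factor $1\pm O(\eps)$. We do not estimate either probability to this accuracy. We show instead that their ratio obeys a contracting recursion.

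\subsection{Further related work}

\noindent{\em Arboricity.}
The bound $O(\alpha/(\eps^2d))$ is known when $\alpha$ is given~\cite{ERS19,ES26}. With random edges this advice is unnecessary~\cite{ERV25,Cha25}. Our estimator for low-degree vertices (Lemma~\ref{lem:light}) is the one used by Chanda~\cite{Cha25}; our choice of threshold removes $\mathrm{polylog}\,\alpha$ factors from his bound. He also proves $\Omega(\min\{d,\alpha/d\})$ lower bounds in certain ranges of $\alpha$, and an $\Omega(\alpha/(\eps^2d))$ bound for algorithms that use $o(\eps^{-2})$ random edges when $\eps=\Omega(\alpha/\sqrt m)$.

\smallskip\noindent{\em Dependence on $\eps$.}
BT prove that $n^{1/3}/\eps^{4/3}$ is optimal for arrays, where there are no neighbor or structural queries. Fan and Shin~\cite{FS26} give tight bounds in terms of the matching number when only random edges and the degrees of their endpoints are available. For full neighborhood access without random edges, T\v{e}tek and Thorup~\cite{TT22} prove an upper bound of $\Ot(\sqrt{n/d}/\eps+\eps^{-2})$, and a lower bound of $\Omega(\sqrt{n/d}/\eps)$ for $\eps\ge\sqrt m/n$. Lemma~\ref{lem:kw} and Claim~\ref{clm:coins} show that $\min\{\sqrt{n/d}/\eps,n\}$ remains the answer in their model for all smaller $\eps$.

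\smallskip\noindent{\em Techniques.}
Klusowski and Wu~\cite{KW18} showed that, in neighborhood sampling, a negative weight on the edges inside the sample cancels the leading variance term. The estimator in Lemma~\ref{lem:kw} is essentially theirs. The cancellation in Lemma~\ref{lem:ratio} is an analogue for unknown sampling rates. Bounding edge probabilities by switchings goes back to McKay~\cite{McK81}, and has been used for query lower bounds, for instance in~\cite{EJKO18}. The idea of treating such identities as a contraction is due to Liebenau and Wormald~\cite{LW24}.

\subsection{Explicit questions for future work}

We do not settle the dependence on $\eps$ in the two weaker models when random edges are unavailable.

\begin{question}
What is the complexity, up to constant factors, in the base and standard models without $\RE$?
\end{question}

\section{Preliminaries}

We write $x\lesssim y$ for $x=O(y)$, and ``whp'' for ``with probability at least $0.99$''. For $A,B\subseteq V$, let $\deg(x,B)$ be the number of neighbors of $x$ in $B$, and put
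\[
\deg(A):=\sum_{x\in A}\deg(x),\qquad e(A,B):=\sum_{x\in A}\deg(x,B).
\]
Thus $e(A,B)$ counts ordered pairs, and a randomly oriented uniform edge lies in $A\times B$ with probability $e(A,B)/2m$. For any sets $S$ and $T$,
\begin{equation}\label{eq:add}
e(S,T)=\ADD(S\cup T)+\ADD(S\cap T)-\ADD(S\setminus T)-\ADD(T\setminus S).
\end{equation}
A \emph{weighted vertex} is a uniform endpoint of a uniform edge. It equals $x$ with probability $\deg(x)/2m$.

An algorithm \emph{has cost} $T=T(G,\eps)$ if, on every input, with probability at least $0.9$ it halts after $O(T)$ queries with a $(1\pm\eps)$-approximation to $d$. When $n$ is known, it is equivalent to approximate $m$.

\begin{fact}\label{fact:min}
From $O(1)$ algorithms of costs $T_1,T_2,\dots$ one obtains an algorithm of cost $\min_iT_i$.
\end{fact}
\begin{proof}
Run $r$ copies of one algorithm in lockstep until $0.7r$ have halted, and output the median of their answers. This is correct and on time if $0.8r$ copies succeed. So a large constant $r$ makes the failure probability an arbitrarily small constant. Interleave the amplified algorithms, return the first answer, and take a union bound.
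\end{proof}

\subsection{Subroutines}

\begin{lemma}[Dagum, Karp, Luby, and Ross~\cite{DKLR00}]\label{lem:stop}
Given $\eps,\delta\in(0,1)$ and independent samples of a random variable in $[0,1]$ with unknown mean $\mu>0$, one can $(1\pm\eps)$-approximate $\mu$ with probability at least $1-\delta$, using $O(\eps^{-2}\mu^{-1}\log(2/\delta))$ samples in expectation.
\end{lemma}

\noindent
We always use this with accuracy $\eps/10$ and a small constant $\delta$, and bound the number of samples by Markov's inequality.

\begin{theorem}[Beretta and T\v{e}tek~\cite{BT24}]\label{thm:bt}
Suppose that $N$ items have non-negative weights, and that we can sample an item, together with its weight, either uniformly or in proportion to weight. The total weight can be $(1\pm\eps)$-approximated with probability at least $2/3$ using $O(N^{1/3}/\eps^{4/3})$ expected samples if $N$ is known, and $O(\sqrt N/\eps)$ expected samples if it is not.
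\end{theorem}

\noindent
With unit weights, the second bound estimates the size of a set from uniform samples. The next lemma collects the terms of our bounds that come from known methods.

\begin{lemma}\label{lem:known}
In the base model with $\RE$ and $n$ known, there are algorithms of costs $n$, $n^{1/3}/\eps^{4/3}$, and $U(m,\eps)$. On graphs without isolated vertices there is an algorithm of cost $d/\eps^2$ that does not need $n$.
\end{lemma}
\begin{proof}
For the first, read all degrees. For the second, apply Theorem~\ref{thm:bt} to the degrees. The last is the harmonic estimator of BT: for a weighted vertex $x$, the variable $1/\deg(x)$ has mean $1/d$, and Lemma~\ref{lem:stop} applies.

Theorem~\ref{thm:bt} applied to the set $E$ gives cost $\sqrt m/\eps$. For the other case of $U$, first find $g\in[m,3m]$ in this way, and let $L:=2+\min\{g,1/(\eps^2g)\}$. Sample $\lceil g\ln(100L)\rceil$ edges, and let $f$ be the fraction of $E$ that is missed. By Markov's inequality, whp $f\le1/L$. Then $f\le1/2$, and either $f=0$ or $f\le\eps^2g$. So $O(g)$ further samples whp estimate $f$ within $\pm\eps/10$. The number $(1-f)m$ of distinct edges in the first sample is known, and this gives the estimate of $m$ in $O(m\log L)$ queries. Combine the two methods by Fact~\ref{fact:min}.
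\end{proof}

\section{Estimating average degree with known number of vertices}

Let $\tau$ be the smallest degree among $20$ independent weighted vertices, and put
\[
L:=\{x:\deg(x)\le\tau\},\qquad H:=\{x:\deg(x)\ge\tau\}.
\]
Note that $|H|\le2m/\tau$. We call $\tau$ \emph{good} if $\deg(L)\ge 2m/4000$ and $e(H,H)\ge m$.

\begin{claim}\label{clm:tau}
Whp $\tau$ is good. If $\tau$ is good, then $\tau\le4\alpha$.
\end{claim}
\begin{proof}
For $t\in(0,1)$, let $a_t$ be the least integer such that a weighted vertex has degree at most $a_t$ with probability at least $t$. Then $a_{1/4000}\le\tau\le a_{1/4}$, except with probability at most $20/4000+(3/4)^{20}<0.01$. The left inequality gives the bound on $\deg(L)$. The right one gives $\deg(V\setminus H)\le m/2$, so $H$ induces at least $m/2$ edges. For good $\tau$ we have $m/2\le\alpha|H|\le2\alpha m/\tau$.
\end{proof}

\begin{lemma}\label{lem:light}
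Given a good $\tau$, a procedure {\sc EstLight} whp outputs a $(1\pm\eps)$-approximation to $d$ after $O(\tau/(\eps^2d))$ queries to $\RV$, $\RE$, and $\DEG$. It does not need $n$.
\end{lemma}
\begin{proof}
Let $w:=\deg(L)/2m=\Omega(1)$, the probability that a weighted vertex lies in $L$. For a uniform vertex $x$, the variable $\bone[x\in L]\deg(x)/\tau$ lies in $[0,1]$ and has mean $\mu=wd/\tau$. Estimate $w$ and $\mu$ by Lemma~\ref{lem:stop}, and use $d=\tau\mu/w$. The number of queries is $O(\eps^{-2}/\mu)$.
\end{proof}

\subsection{With access to pair queries}

\begin{theorem}\label{thm:pair}
In the standard model with $\RE$ there is an algorithm of cost $(n/d)^{1/3}/\eps^2$.
\end{theorem}
\begin{proof}
Choose $\tau$, and suppose it is good. Let $\phi:=e(H,H)/2m\ge1/2$. For two independent weighted vertices $x,y$, let
\[
Z:=\frac{\tau^2}{\deg(x)\deg(y)}\cdot\bone[x,y\in H\text{ and }xy\in E]\in[0,1].
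\]
Each ordered adjacent pair in $H$ contributes $\tau^2/(2m)^2$ to the mean, so $\Exp[Z]=\tau^2\phi/2m$. Estimating $\phi$ and $\Exp[Z]$ by Lemma~\ref{lem:stop} therefore whp approximates $m$ in $O(m/(\eps^2\tau^2))$ queries. Interleave this procedure with {\sc EstLight}, for the same $\tau$, and return the first answer. The theorem follows from
\[
\min\{\tau/d,\ m/\tau^2\}\le(\tau/d)^{2/3}(m/\tau^2)^{1/3}=(n/2d)^{1/3}.\qedhere
\]
\end{proof}

\subsection{With access to additive queries}

Fix $\kappa:=10^6$. Algorithm~\ref{alg:heavy} takes a budget $s\ge\kappa/\eps$. It is accurate when $m$ is small compared with $(s\tau\eps)^2$.

\begin{algorithm}[ht]
\caption{{\sc EstHeavy}$(\tau,s,\eps)$}\label{alg:heavy}
\begin{algorithmic}[1]
\State Let $\Lambda:=s\tau\eps/\kappa$. Split $H$ into $H_1:=\{x:\tau\le\deg(x)<\Lambda\}$ and $H_2:=\{x:\deg(x)\ge\Lambda\}$. Put $\tau_{H_1}:=\tau$ and $\tau_{H_2}:=\Lambda$.
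\State Using $O(\eps^{-2})$ random edges, estimate the four numbers $e(H_i,H_j)/2m$ within $\pm\eps/200$. Let $(A,B)$ be the pair with the largest estimate $\widehat\phi$.\label{line:phi}
\State Draw $\mathrm{Poisson}(s)$ weighted vertices. Keep each drawn $x\in A$ with probability $\tau_A/\deg(x)$, and let $S$ be the set of kept vertices. Independently, build $T\subseteq B$ in the same way.
\State Compute $e(S,T)$ by \eqref{eq:add}. If it is $0$, return $0$.
\State Repeat $O(\eps^{-2})$ times: pick $x\in S$ in proportion to its degree and call $\RN(x)$. Let $\widehat e_S$ be $\deg(S)$ times the fraction of answers in $B$. Obtain $\widehat e_T$ from $T$ and $A$ in the same way.\label{line:nbr}
\State \Return $\widehat m:=\widehat e_S\,\widehat e_T\big/\big(2\widehat\phi\; e(S,T)\big)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ratio}
Suppose that $\tau$ is good and $m\le\Lambda^2$. With probability at least $0.95$, {\sc EstHeavy} makes $O(s+\eps^{-2})$ queries and returns $\widehat m\in(1\pm\eps)m$.
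\end{lemma}
\begin{proof}
Whp both Poisson variables are $O(s)$, which gives the query bound. Write $M:=e(A,B)$ and $\phi:=M/2m$. The four numbers in line~\ref{line:phi} sum to at least $1/2$. So whp $\phi\ge1/10$ and $\widehat\phi\in(1\pm\eps/20)\phi$, and we condition on this.

The numbers of times the vertices of $A$ are kept are independent Poisson variables of mean $\lambda_A:=s\tau_A/2m$. Hence $S$ contains each $x\in A$ independently with probability $p_A:=1-\exp(-\lambda_A)$. The variables $u_x:=\bone[x\in S]/p_A-1$ have mean $0$ and variance $1/(\exp(\lambda_A)-1)\le1/\lambda_A$. Define $\lambda_B$, $p_B$, and $v_y$ for $y\in B$ in the same way from $T$. All the $u_x$ and $v_y$ are independent, even if $A=B$. Let
\[
\eta_A:=\frac1M\sum_{x\in A}u_x\deg(x,B),\qquad
\eta_B:=\frac1M\sum_{y\in B}v_y\deg(y,A),\qquad
\zeta:=\frac1M\sum_{\substack{(x,y)\in A\times B\\ xy\in E}}u_xv_y .
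\]
Expanding the indicators gives
\begin{gather*}
e(S,B)=p_AM(1+\eta_A),\qquad e(A,T)=p_BM(1+\eta_B),\\
e(S,T)=p_Ap_BM(1+\eta_A+\eta_B+\zeta).
\end{gather*}
Therefore, whenever $e(S,T)>0$,
\begin{equation}\label{eq:cancel}
\frac{e(S,B)\,e(A,T)}{e(S,T)}=M\Big(1+\frac{\eta_A\eta_B-\zeta}{1+\eta_A+\eta_B+\zeta}\Big).
\end{equation}

We claim that $\deg(x,B)/\tau_A\le2\Lambda/\tau$ for all $x\in A$. If $A=H_1$, this holds because $\deg(x)<\Lambda$. If $A=H_2$, it holds because $G$ is simple, so that $\deg(x,B)\le|H|\le2m/\tau\le2\Lambda^2/\tau$. Since $\lambda_AM=s\tau_A\phi$, we get
\[
\Exp[\eta_A^2]\le\frac{\sum_{x\in A}\deg(x,B)^2}{\lambda_AM^2}\le\frac{\max_{x\in A}\deg(x,B)}{s\tau_A\phi}\le\frac{20\Lambda}{s\tau}=\frac{20\eps}{\kappa}.
\]
The same bound holds for $\eta_B$. The products $u_xv_y$ are pairwise uncorrelated, so
\[
\Exp[\zeta^2]\le\frac1{\lambda_A\lambda_BM}=\frac{2m}{s^2\tau_A\tau_B\phi}\le\frac{20\Lambda^2}{s^2\tau^2}=\frac{20\eps^2}{\kappa^2}.
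\]
By Chebyshev's inequality, whp $|\eta_A|,|\eta_B|\le\sqrt\eps/10$ and $|\zeta|\le\eps/100$. Then $e(S,T)>0$, and \eqref{eq:cancel} lies in $(1\pm\eps/30)M$.

It remains to analyze line~\ref{line:nbr}. By Markov's inequality, whp $\deg(S)\le400mp_A$ and $\deg(T)\le400mp_B$. A trial for $S$ then lands in $B$ with probability
\[
\frac{e(S,B)}{\deg(S)}\ge\frac{0.9M}{400m}\ge\frac1{2500},
\]
and similarly for $T$. So whp $\widehat e_S\in(1\pm\eps/20)e(S,B)$ and $\widehat e_T\in(1\pm\eps/20)e(A,T)$. We have used five events, each failing with probability at most $0.01$. When they all hold, $\widehat m\in(1\pm\eps)M/(2\phi)=(1\pm\eps)m$.
\end{proof}

We do not have to guess $m$ in order to use this lemma. If its hypothesis fails, then {\sc EstLight} is fast.

\begin{theorem}\label{thm:add}
In the advanced model with $\RE$ there is an algorithm of cost $(n/d)^{1/4}/\eps^{3/2}+\eps^{-2}$.
\end{theorem}
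\begin{proof}
Choose $\tau$ and set $s:=(n/\tau)^{1/3}\eps^{-4/3}+\kappa/\eps$. Run {\sc EstLight} for at most $C_0s$ queries, where $C_0$ is a large constant. If it halts, return its answer. Otherwise use {\sc EstHeavy}$(\tau,s,\eps)$.

Suppose that $\tau$ is good and that the untruncated run of {\sc EstLight} satisfies Lemma~\ref{lem:light}. If $m>\Lambda^2$, then
\[
\frac{\tau}{\eps^2d}=\frac{\tau n}{2\eps^2m}\le\frac{\kappa^2n}{2\eps^4\tau s^2}\le\frac{\kappa^2s}2,
\]
so {\sc EstLight} halts within its budget. If $m\le\Lambda^2$, then Lemma~\ref{lem:ratio} applies. Hence with probability at least $0.93$ the answer is correct and the number of queries is $O(\min\{\tau/(\eps^2d),s\}+\eps^{-2})$. Finally,
\[
\min\Big\{\frac\tau{\eps^2d},\ \frac{(n/\tau)^{1/3}}{\eps^{4/3}}\Big\}\le\Big(\frac\tau{\eps^2d}\Big)^{1/4}\Big(\frac{(n/\tau)^{1/3}}{\eps^{4/3}}\Big)^{3/4}=\frac{(n/d)^{1/4}}{\eps^{3/2}}.\qedhere
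\]
\end{proof}

To remove the term $\eps^{-2}$ we use the estimator of Klusowski and Wu~\cite{KW18}. It can be evaluated from degrees and a single additive query, and its sampling rate can be found by doubling.

\begin{lemma}\label{lem:kw}
In the advanced model, even without $\RE$, there is an algorithm of cost $\sqrt{n/d}/\eps$.
\end{lemma}
\begin{proof}
For $p\le1/2$, let $S$ contain each vertex independently with probability $p$. (A Poisson number of $\RV$ calls, with mean $-n\ln(1-p)=O(pn)$, produces such a set.) With $u_x:=\bone[x\in S]/p-1$, we have
\[
Z_p:=\frac{\deg(S)}p-\frac{\ADD(S)}{p^2}=m-\sum_{xy\in E}u_xu_y .
\]
So $\Exp[Z_p]=m$ and $\Var[Z_p]\le m/p^2$. Let $R:=1000/\eps^2$. Try $p=1/n,2/n,4/n,\dots$, and return the first $Z_p$ that is at least $R/p^2$. If $p$ exceeds $1/2$, read all degrees instead.

We apply Chebyshev's inequality three times. A round with $p^2m\le R/2$ stops with probability at most $4p^2m/R^2$, and these probabilities sum to at most $3/R$. The first round with $p^2m\ge2R$ has $p^2m<8R$, and fails to stop with probability at most $2/R$. At most two rounds have $R/2<p^2m<8R$, and in each of them $|Z_p-m|>\eps m$ with probability at most $2/(\eps^2R)$. So whp the answer is correct and the last round has $p<\sqrt{8R/m}$. The rounds up to this value of $p$ use $O(n\sqrt{R/m})=O(\sqrt{n/d}/\eps)$ queries in expectation. Markov's inequality completes the proof.
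\end{proof}

\subsection{The full algorithm}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:isolated}]
By Fact~\ref{fact:min} we may treat the terms of $Q$ separately. Lemma~\ref{lem:known} covers all terms of $\Qb$ except $\alpha/(\eps^2d)$, which follows from Claim~\ref{clm:tau} and Lemma~\ref{lem:light}. Theorem~\ref{thm:pair} then gives $\Qs$. For $\Qa$ use Theorem~\ref{thm:add} and Lemma~\ref{lem:kw}. The quantity $(n/d)^{1/4}/\eps^{3/2}$ is the geometric mean of $\eps^{-2}$ and $\sqrt{n/d}/\eps$. So whenever $\eps^{-2}$ exceeds it, the cost in Lemma~\ref{lem:kw} is below it. Only the algorithm of cost $d/\eps^2$ assumes that there are no isolated vertices.
\end{proof}

\section{Estimating average degree with unknown number of vertices}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}(a)]
The algorithms of costs $d/\eps^2$ and $\alpha/(\eps^2d)$ above do not use $n$. The second bound of Theorem~\ref{thm:bt}, applied to the degrees and to unit weights, estimates both $2m$ and $n$ at cost $\sqrt n/\eps$. Combine the three by Fact~\ref{fact:min}.
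\end{proof}

\section{Lower Bounds}

An algorithm \emph{distinguishes} two distributions on graphs if its acceptance probabilities differ by at least $1/3$. By Pinsker's inequality, the Kullback--Leibler divergence between the two records of oracle answers is then at least $2/9$. By the chain rule, this divergence is the expected sum of the divergences of the single steps. We bound these as follows.

\begin{fact}\label{fact:kl}
Let $P,P'$ be distributions on a finite set with a \emph{default} outcome $\omega_0$, and let $\beta:=1-P'(\omega_0)<1$. If $|P(\omega)-P'(\omega)|\le\rho P'(\omega)$ for all $\omega\ne\omega_0$, then $\mathrm{KL}(P\|P')\le\rho^2\beta/(1-\beta)$.
\end{fact}
\begin{proof}
$\mathrm{KL}(P\|P')\le\sum_\omega(P(\omega)-P'(\omega))^2/P'(\omega)\le\rho^2\beta+\rho^2\beta^2/(1-\beta)$.
\end{proof}

\subsection{Comparing random regular graphs of two sizes}

Let $K$ be a sufficiently large absolute constant. Fix $0<\gamma\le1/4$ and positive integers $h,\theta$ with
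\begin{equation}\label{eq:cond}
h\ge\gamma^{-2},\qquad\theta\le h/K .
\end{equation}
Put $h':=\lceil(1+\gamma)h\rceil\le(1+2\gamma)h$. Let $\Gamma$ be a uniform simple $\theta$-regular bipartite graph with sides $X,Y$ of size $h$. Let $\Gamma'$ be such a graph with sides $X'\supseteq X$ and $Y'\supseteq Y$ of size $h'$. We call their vertices \emph{nodes}.

A \emph{state} $\sigma=(F,N)$ consists of disjoint sets $F,N\subseteq X\times Y$ such that every node is in at most $\theta$ pairs of $F$. Its size is $|\sigma|:=|F|+|N|$. A graph \emph{agrees} with $\sigma$ if it contains all pairs of $F$ and none of $N$. A pair outside $F\cup N$ is \emph{free}. Let $r_v$ be $\theta$ minus the number of pairs of $F$ at $v$. We write $p(xy\mid\sigma)$ for the probability that $xy\in\Gamma$ given that $\Gamma$ agrees with $\sigma$, and $p'(xy\mid\sigma)$ for the same probability in $\Gamma'$.

\begin{lemma}\label{lem:switch}
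Let $|\sigma|\le h/(2K)$, and let $xy\in X\times Y$ be free. Then $p=p(xy\mid\sigma)$ and $p'=p'(xy\mid\sigma)$ are well defined, and
\[
p,\,p'\le\frac{2r_xr_y}{h\theta},\qquad|p-p'|\le O(\gamma)\,p' .
\]
\end{lemma}
\begin{proof}
We write Steps 1 and 2 for $\Gamma$. They apply equally to $\Gamma'$, with $h'$ in place of $h$. Constants inside $O(1/K)$ do not depend on $K$.

\smallskip\noindent{\em Step 1: a switching identity.}
Let $|\sigma|\le4h/K$, and suppose that some regular graph agrees with $\sigma$. Let $\cG_1$ and $\cG_0$ be the sets of agreeing graphs with and without $xy$. Call a pair \emph{open} in $\Gamma$ if it is free and is not an edge. Define
\begin{align*}
f(\Gamma)&:=\#\{(u,v):\ uv\in\Gamma\setminus F,\text{ and $xv$ or $uy$ is not open}\}&&(\Gamma\in\cG_1),\\
g(\Gamma)&:=\#\{(u,v):\ xv,uy\in\Gamma\setminus F,\text{ and $uv$ is not open}\}&&(\Gamma\in\cG_0).
\end{align*}
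Take $\Gamma\in\cG_1$ and $uv\in\Gamma\setminus F$ with $xv$ and $uy$ open. Replacing $xy,uv$ by $xv,uy$ gives a graph in $\cG_0$ in which $xv,uy$ are edges outside $F$ and $uv$ is open. This is a bijection between the two kinds of configurations. Hence
\begin{equation}\label{eq:count}
\sum_{\Gamma\in\cG_1}\big(h\theta-|F|-f(\Gamma)\big)=\sum_{\Gamma\in\cG_0}\big(r_xr_y-g(\Gamma)\big).
\end{equation}
At most $\theta+|\sigma|$ pairs at any node are not open, so $f(\Gamma)\le2\theta(\theta+|\sigma|)\le10h\theta/K$. Every summand on the left is therefore at least $(1-14/K)h\theta$. It follows that $\cG_0\neq\emptyset$ and
\begin{equation}\label{eq:upper}
p(xy\mid\sigma)\le\frac{2r_xr_y}{h\theta}\le\frac2K .
\end{equation}

\smallskip\noindent{\em Step 2: the correction terms are small.}
Now let $|\sigma|\le h/K$. Then \eqref{eq:upper} still applies after conditioning on three more pairs. Let $\bar g$ be the average of $g$ over $\cG_0$. A pair $uv$ counted by $g$ is either not free, or is a free edge. There are at most $|\sigma|$ pairs of the first kind, and for each of them $xv,uy\in\Gamma\setminus F$ has probability at most $(2r_x/h)(2r_y/h)$. For the second kind, exactly $r_xr_y$ pairs $(u,v)$ have $xv,uy\in\Gamma\setminus F$. Conditioned on this event for a fixed free $uv$, that pair is an edge with probability at most $2/K$. Thus $\bar g\le6r_xr_y/K$.

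If $r_xr_y>0$, the right side of \eqref{eq:count} is therefore positive, and $\cG_1\ne\emptyset$. By induction on the size, every state of size at most $h/K$ has an agreeing graph. Let $\bar f$ be the average of $f$ over $\cG_1$. For $r_xr_y>0$ we have shown
\begin{equation}\label{eq:odds}
\frac p{1-p}=\frac{r_xr_y-\bar g}{h\theta-|F|-\bar f},\qquad\bar g\le\frac{6r_xr_y}K,\qquad\bar f\le\frac{10h\theta}K .
\end{equation}
The same holds for $\Gamma'$, with $p',h',\bar f',\bar g'$. If $r_xr_y=0$, then $p=p'=0$.

\smallskip\noindent{\em Step 3: contraction.}
For $t\le h/K$, let $\delta_t$ be the maximum of $|\ln(p/p')|$ over states of size at most $t$ and free pairs in $X\times Y$ with $r_xr_y>0$. We always have
\[
\Big|\ln\frac p{p'}\Big|\le\Big|\ln\frac{p/(1-p)}{p'/(1-p')}\Big| .
\]
So \eqref{eq:odds} and $h'\le3h/2$ give $\delta_t\le1$. We claim that
\begin{equation}\label{eq:rec}
\delta_t\le4\gamma+\delta_{t+3}/2\qquad\text{whenever }t+3\le h/K .
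\end{equation}

Let $|\sigma|\le t$ and $\delta:=\delta_{t+3}$. The number $\bar f$ is a sum over $(u,v)\in X\times Y$ of probabilities conditioned on $\sigma$ and on $xy$ being an edge. Each event is determined by the three pairs $uv,xv,uy$. Expose those of the three that are not yet decided, one at a time. The probability of each pattern of answers is a product of at most three factors. Each factor has the form $\tilde p$ or $1-\tilde p$, where $\tilde p\le1/2$ is an edge probability in a state of size at most $t+3$. On passing from $\Gamma$ to $\Gamma'$, each factor is multiplied by a number in $[e^{-\delta},e^\delta]$. So each term of $\bar f$ is within a factor $e^{3\delta}$ of the corresponding term of $\bar f'$.

The sum $\bar f'$ also has terms outside $X\times Y$. On each side, the nodes that occur in neither $\sigma$ nor $xy$ are interchangeable. There are at least $h/2$ of them in $\Gamma$, and at most $2\gamma h$ more in $\Gamma'$. So the extra terms increase the sum by a factor of at most $(1+4\gamma)^2$. Thus $\bar f$ and $\bar f'$ are within a factor $e^{3\delta+8\gamma}$ of each other. The same argument, conditioned on $xy$ not being an edge, applies to $\bar g$ and $\bar g'$. Using $|a-a'|\le\max\{a,a'\}\,|\ln(a/a')|$ and the bounds in \eqref{eq:odds}, we get
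\[
|\bar f-\bar f'|\le O(1/K)(\delta+\gamma)\,h\theta,\qquad|\bar g-\bar g'|\le O(1/K)(\delta+\gamma)\,r_xr_y .
\]
Also $h'\theta-h\theta\le2\gamma h\theta$. Substituting in \eqref{eq:odds}, the logarithms of the two odds differ by at most $3\gamma+O(1/K)(\delta+\gamma)$. This proves \eqref{eq:rec} for large $K$.

For $t\le h/(2K)$, iterating \eqref{eq:rec} gives
\[
\delta_t\le8\gamma+2^{-\lfloor h/(6K)\rfloor}=8\gamma+O(h^{-1/2})=O(\gamma).
\]
Since $\delta_t\le1$, we conclude that $|p-p'|\le2\delta_t\,p'=O(\gamma)p'$.
\end{proof}

\subsection{The main hard instance}

Keep the assumptions \eqref{eq:cond}, and let $b\ge1$ be an integer with $hb\le n/K$. A graph from $\cD_h$ is built as follows. Sample $\Gamma$, replace each node by a \emph{block} of $b$ vertices, and replace each edge by a copy of $K_{b,b}$. This is the \emph{core}. It is $\theta b$-regular and has $h\theta b^2$ edges. The other $n-2hb$ vertices form the \emph{filler}. In the \emph{isolated} version the filler has no edges. In the \emph{matched} version it is a perfect matching, except that one component is a triangle if $n$ is odd. Finally, name the vertices by a uniform bijection with $[n]$. Define $\cD_{h'}$ in the same way from $\Gamma'$.

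\begin{lemma}\label{lem:hard}
In the standard model with $\RE$, distinguishing $\cD_h$ from $\cD_{h'}$ takes
\[
\Omega\Big(\min\Big\{\frac{\sqrt h}\gamma,\ \frac n{\gamma^2hb},\ \frac{h\theta b^2}{\gamma^2n},\ \frac h{\gamma^2\theta}\Big\}\Big)
\]
queries. The third term can be omitted in the isolated version. The fourth can be omitted in the base model. If $\theta=1$, the fourth can be omitted even when $\FN$ is allowed.
\end{lemma}
\begin{proof}
Let the algorithm make $q$ queries. We may assume that $q\le c\sqrt h/\gamma\le ch$ for a small constant $c$.

We strengthen the oracle. When a name first occurs in a query or an answer, the oracle reveals its whole block and its side, or else its whole filler component. The triangle, if there is one, is revealed at the start. Number the nodes on each side in order of appearance. The record of the interaction determines a state $\sigma$ of size $O(q)\le h/(2K)$, consisting of the edges and non-edges found between nodes.

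Since $\Gamma$ is regular, a given record has the same likelihood for all graphs that agree with $\sigma$. So, given the record, $\Gamma$ is uniform among these graphs, and the unrevealed names are assigned uniformly to the unrevealed vertices. The same holds for $\Gamma'$. The names given to a new block or component have the same law under $\cD_h$ and $\cD_{h'}$, as does the choice of a vertex within a block. These contribute no divergence.

A $\RV$ query amounts to picking a uniform name. Degrees of revealed vertices are known, and so are all adjacencies of revealed filler vertices and all adjacencies within a side. Hence each query splits into $O(1)$ steps of the five kinds below. In each of them the probability of every non-default outcome changes by a factor $1\pm O(\gamma)$ between $\cD_h$ and $\cD_{h'}$, and we apply Fact~\ref{fact:kl}.
\begin{enumerate}
\item \emph{Examine an unrevealed name.} Let $w\ge n/2$ names be unrevealed. The name lies in a new block of $X$ with probability $(h-j)b/w$, where $j\le h/2$ nodes of $X$ are revealed. The case of $Y$ is the same. The default is the filler. The divergence is $O(\gamma^2hb/n)$.

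\item \emph{Decide where a random edge lies} (matched version only). The outcomes are each revealed filler edge, a new filler edge, and the core, which is the default. The total number of edges changes by a factor $1+O(\gamma)$. The number of unrevealed filler edges is at least $n/4$, and changes by at most $2\gamma hb$. The divergence is $O(\gamma^2n/(h\theta b^2))$.

\item \emph{Pick a uniform node of $X$.} Followed by step 4, this gives a uniform core edge. Each revealed node has probability $1/h$, and the default is a new node. The divergence is $O(\gamma^2q/h)$.

\item \emph{Pick a uniform neighbor of a revealed node $x$.} Each neighbor recorded in $F$ has probability $1/\theta$ under both distributions. Given that none of these is picked, a revealed node $y$ with $xy$ free has probability $p(xy\mid\sigma)/r_x\le2/h$. The default is a new node. By Lemma~\ref{lem:switch}, the divergence is $O(\gamma^2q/h)$.

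\item \emph{Test a free pair of revealed nodes.} It is an edge with probability $p(xy\mid\sigma)\le2\theta/h$, and the default is a non-edge. By Lemma~\ref{lem:switch}, the divergence is $O(\gamma^2\theta/h)$.
\end{enumerate}
So a distinguishing algorithm must satisfy
\[
q\gamma^2\Big(\frac qh+\frac{hb}n+\frac n{h\theta b^2}+\frac\theta h\Big)=\Omega(1),
\]
which is the stated bound. Step 2 does not occur in the isolated version, and step 5 does not occur in the base model. If $\theta=1$, one use of step 4 reveals the whole neighborhood of a core vertex. This answers a $\FN$ query, and step 5 is again unnecessary.
\end{proof}

\subsection{Hard instances for very small $\eps$}

\begin{claim}\label{clm:coins}
Let $m\le\binom n2$, $\eps\le\eps_0$, and $m^{-1/2}\le\eps\le\sqrt m/n$. Even with $\RE$ and $\FN$, a $(1\pm\eps)$-approximation requires $\Omega(n/(\eps\sqrt m))$ queries on $n$-vertex graphs with $\Theta(m)$ edges, maximum degree $O(m/n)$, and no isolated vertices.
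\end{claim}
\begin{proof}
The hypotheses imply $m\ge n$. Put
\[
b:=\lceil\eps\sqrt m\rceil,\qquad k:=\lfloor n/(2b)\rfloor,\qquad D:=\min\{k,\lceil m/(nb)\rceil\}.
\]
Then $b=\Theta(\eps\sqrt m)$, $k=\Theta(n/b)$, and $D=\Theta(m/(nb))$. Fix a $D$-regular bipartite graph on $k+k$ blocks of size $b$. It has $J:=kD=\Theta(\eps^{-2})$ edges. Toss a coin for each of them, and join its two blocks completely if the coin shows heads. Add a fixed path through the vertices of the left blocks, and another through all remaining vertices. The maximum degree is at most $bD+2=O(m/n)$.

Let the coins have bias either $1/2$ or $1/2+\gamma$, where $\gamma=C_1\eps$ for a large constant $C_1$. Whp the number of heads is within $5\sqrt J$ of its mean. In that event the graph has $\Theta(m)$ edges, and the edge counts for the two biases differ by a factor of at least $1+3\eps$. So a $(1\pm\eps)$-approximation identifies the bias.

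A $\FN$ query can be answered by reading $D$ coins. To answer $\RE$, pick a uniform edge of the graph in which all coins show heads, and retry if it is absent. In the event above this reads $O(1)$ coins in expectation. By Markov's inequality, a $q$-query algorithm therefore identifies the bias with probability at least $0.6$ from $O(qD)$ coins. Each coin contributes divergence $O(\gamma^2)$. Hence $q=\Omega(1/(\eps^2D))=\Omega(k)$.
\end{proof}

\begin{claim}\label{clm:coupon}
Let $1\le\Delta\le m\le n/100$. Consider a randomly named $n$-vertex graph consisting of a matching and isolated vertices. Even with $\RE$ and $\FN$, distinguishing $m$ edges from $m+\Delta$ edges takes $\Omega(\min\{n,\ m\ln(2m/(9\Delta^2))\})$ queries.
\end{claim}
\begin{proof}
Reveal whole components, as before. Each query is $O(1)$ steps, and each step samples an edge or examines an unrevealed name. We may assume that $w\ge n/2$ names stay unrevealed. Only the event that a step finds a new edge is informative.

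Suppose $m-u$ edges are revealed. For a random edge, this event has probabilities $u/m$ and $(u+\Delta)/(m+\Delta)$ in the two graphs. For a name, it has probabilities $2u/w\le u/m$ and $2(u+\Delta)/w$. The divergence between Bernoulli variables of means $a$ and $a'$ is at most $(a-a')^2/(a'(1-a'))$. In both cases this is at most $\Delta^2/(m(u+1))$.

In the smaller graph, a step decreases $u$ by one with probability at most $u/m$. So it multiplies $\Exp[1/(u+1)]$ by at most $1+1/m$. The divergence after $t$ steps is thus at most
\[
\frac{\Delta^2}{m^2}\sum_{i<t}\Big(1+\frac1m\Big)^i\le\frac{\Delta^2}m\,e^{t/m},
\]
and this must be at least $2/9$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:isolated}]
We may assume that $Q$, and hence $n$ and $m$, exceed a large constant. In the first two cases we apply Lemma~\ref{lem:hard}, in the matched version for Theorem~\ref{thm:main} and the isolated version for Theorem~\ref{thm:isolated}. We will choose the parameters so that
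\begin{equation}\label{eq:want}
h\theta b^2=\Theta(m),\qquad2\le\theta b\lesssim\alpha,\qquad h\gtrsim\eps^{-2},\qquad\theta\le h/K,\qquad hb\le n/K .
\end{equation}
We then set $\gamma:=C_1\eps$ for a large constant $C_1$, and take $\eps_0$ small. The graphs have $\Theta(m)$ edges and maximum degree $O(\alpha)$, and so arboricity $O(\alpha)$. The two edge counts differ by at least $(h'-h)(\theta b^2-b)\ge\gamma h\theta b^2/2$. For large $C_1$ their ratio is at least $1+3\eps$, and $h\ge\gamma^{-2}$. So the lemma applies, and a $(1\pm\eps)$-approximation distinguishes $\cD_h$ from $\cD_{h'}$. In the matched version, the third term of the lemma is $\Theta(d/\eps^2)\gtrsim Q$.

In both cases $\eps\ge n^{-1/2}$ and $\eps\ge m^{-1/2}$, and
\begin{equation}\label{eq:range}
\eps^{-2}\lesssim Q\lesssim\sqrt m/\eps .
\end{equation}
The left inequality holds for each term of $Q$; for the last two terms of $\Qa$ it uses $\eps\ge\sqrt m/n$. The right inequality is part of the definition of $Q$ in Theorem~\ref{thm:isolated}. In Theorem~\ref{thm:main} it follows from $Q\le n^{1/3}\eps^{-4/3}\le\sqrt n/\eps$ and $m\ge n/2$.

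\smallskip\noindent
{\em Case 1: base or standard model, $\eps\ge\max\{n^{-1/2},m^{-1/2}\}$.}
Let $h_0:=\min\{m,\ n/(\eps^2Q)\}\lesssim n$. Then
\[
h_0\gtrsim\eps^2Q^2\gtrsim\eps^{-2},\qquad h_0\gtrsim m/\alpha\gtrsim\sqrt m,
\]
and in the standard model also $h_0^2\gtrsim\eps^2mQ$. If $h_0=m$, these three bounds follow from \eqref{eq:range} and $\alpha\ge1$. Otherwise they are rearrangements of $Q\le n^{1/3}\eps^{-4/3}$, $Q\le\alpha/(\eps^2d)$, and $Q\le(n/d)^{1/3}\eps^{-2}$, respectively.

Take $b:=1$, $h:=\lfloor c_1h_0\rfloor$, and $\theta:=\max\{2,\lfloor c_2m/h_0\rfloor\}$, for small constants $c_2\ll c_1$. Then \eqref{eq:want} holds. The first two terms of Lemma~\ref{lem:hard} have order $\sqrt{h_0}/\eps\gtrsim Q$ and $n/(\eps^2h_0)\ge Q$. In the standard model, the fourth has order $h_0^2/(\eps^2m)\gtrsim Q$.

\smallskip\noindent
{\em Case 2: advanced model, $\eps\ge\max\{\sqrt m/n,m^{-1/2}\}$.}
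Let $h_0:=\max\{\eps^2Q^2,\ m/\alpha^2\}$ and $b_0:=\sqrt{m/h_0}$. By \eqref{eq:range}, $h_0\gtrsim\eps^{-2}$ and $1\lesssim b_0\le\alpha$. The inequalities $Q\le(n/d)^{1/4}\eps^{-3/2}$ and $Q\le\alpha/(\eps^2d)$ give
\[
h_0b_0=\max\{\eps Q\sqrt m,\ m/\alpha\}\lesssim\frac n{\eps^2Q}\lesssim n .
\]
Take $\theta:=1$, $b:=\lceil b_0\rceil+1$, and $h:=\lfloor c_1h_0\rfloor$ for a small constant $c_1$. Then \eqref{eq:want} holds, and the first two terms of Lemma~\ref{lem:hard} are $\Omega(Q)$.

\smallskip\noindent
{\em Case 3: advanced model, $m^{-1/2}\le\eps\le\sqrt m/n$.}
Apply Claim~\ref{clm:coins}. Its graphs have arboricity $O(m/n)=O(\alpha)$, and $Q\le\sqrt{n/d}/\eps\le n/(\eps\sqrt m)$.

\smallskip\noindent
{\em Case 4: all smaller $\eps$.}
In each model, at the smallest $\eps$ covered so far, we have proved the bound $\Omega(\min\{n,m\})$. This bound persists as $\eps$ decreases. Since $Q\le n$, we are done if $m>n/100$, and in particular Theorem~\ref{thm:main} is proved. If $m\le n/100$, the remaining range is $\eps<m^{-1/2}$. Apply Claim~\ref{clm:coupon} with $\Delta:=\lceil3\eps m\rceil$, so that $m/\Delta^2=\Theta(\min\{m,1/(\eps^2m)\})$. Together with the bound $\Omega(m)$, this gives $\Omega(\min\{n,U(m,\eps)\})$, which is $\Omega(Q)$.
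\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}(b)]
Let $G_0$ consist of $\lceil m/\alpha^2\rceil$ copies of $K_{2\alpha,2\alpha}$. It has $m_0=\Theta(m)$ edges and $n_0=\Theta(m/\alpha)=O(n)$ vertices, with $n_0\le m_0$. Add a disjoint matching of $\ell$ edges, where $\ell=n$ or $\ell=\lceil(1+\gamma)n\rceil$ and $\gamma=C_1\eps$. The average degree is
\[
1+\frac{2m_0-n_0}{n_0+2\ell}.
\]
The fraction is $\Omega(1)$ and changes by a factor $1-\Omega(\gamma)$. So for large $C_1$, a $(1\pm\eps)$-approximation distinguishes the two graphs.

Reveal $G_0$ at the start, and reveal a matching edge whenever one of its ends is seen. Only $\RV$ and $\RE$ now give information, and we may assume $q\le n/2$. For $\RV$, the default is a new matching vertex, and Fact~\ref{fact:kl} gives divergence $O(\gamma^2(n_0+q)/n)$. For $\RE$, the default is that the edge lies in $G_0$, and the divergence is $O(\gamma^2n/m)$. Hence $q\eps^2(d/\alpha+q/n+1/d)=\Omega(1)$, and so $q=\Omega(Q)$.
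\end{proof}

\end{document}
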